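\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wS}{\widetilde S}
\newcommand{\wP}{\widetilde P}
\newcommand{\wC}{\widetilde C}
\newcommand{\wg}{\widetilde g}
\newcommand{\wphi}{\widetilde \phi}
\newcommand{\wvphi}{\widetilde{\varphi}_L}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\cL}{\mathbf{L}}

\title[Fractional Dehn twist coefficients and bigons]{A short proof of the branched covering formula for fractional Dehn twist coefficients}
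\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro determined the fractional Dehn twist coefficients of a fully ramified branched covering of an open book by treating pseudo-Anosov, periodic and reducible monodromies separately. We deduce their formula, in full generality and with no division into cases, from the fact that such a covering creates no bigons between arcs.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\phi)$ be an open book and let $C$ be a component of $\partial S$. The \emph{fractional Dehn twist coefficient} (FDTC) $c(\phi,C)$ is a rational number that records how many turns the monodromy makes around $C$. A closed braid $\cL$ in $(S,\phi)$ punctures the page, and the monodromy of the punctured page has its own coefficient $c(\phi,\cL,C)$. These numbers detect overtwisted contact structures \cite{HKM} and constrain the geometry of $3$-manifolds and link complements \cite{IK2}.

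The purpose of this note is to give a short proof of the following theorem, the main result of Ito and Kawamuro's paper \cite[Theorem 4.2]{IK}. Its terms are recalled in Section~\ref{sec:cover}.

\begin{restatable*}{theorem}{Maintheorem}
\label{thm:main}
Suppose that the open book $(\wS,\wphi)$ is a fully ramified branched covering of $(S,\phi)$ along a closed braid $\cL$, and that $\chi(\wS)<0$. Let $\widetilde{\cL}$ be the lift of $\cL$. If a component $\wC$ of $\partial\wS$ covers the component $C$ of $\partial S$ with degree $d(\pi,\wC)$, then
\[
c(\wphi,\wC)=c(\wphi,\widetilde{\cL},\wC)=c(\phi,\cL,C)/d(\pi,\wC).
\]
\end{restatable*}

The proof in \cite{IK}, which is the only earlier one we know of, carries the Nielsen--Thurston normal form through the covering. It lifts invariant foliations and extends them over the branch points, handles periodic maps by a separate computation, and for reducible maps shows that the reduction curves stay essential upstairs before working on the pieces.

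Our proof lifts a single arc and its image instead. This gives the next statement.

\begin{restatable*}{proposition}{Veering}
\label{prop:veering}
Let $\pi:(\wS,\wP)\to(S,P)$ be a fully ramified branched covering, and let $\Sigma$ be either $\wS$ or $\wS\setminus\wP$. Let $\wg$ be a lift of a diffeomorphism $g$ of $(S,P)$, and let $\wC$ be a boundary component lying over $C$. If $g$ is not right-veering at $C$ in $S\setminus P$, then $\wg$ is not right-veering at $\wC$ in $\Sigma$.
\end{restatable*}

In particular, a map with negative FDTC cannot lift to a map with positive FDTC. If the formula failed, a power of the monodromy composed with suitable boundary twists would do exactly that. Both equalities are thus obtained at once.

The ingredients have the following sources.
\begin{itemize}
\item[(i)] The innermost bigon argument of Lemma~\ref{lem:bigon} is due to Winarski, who used it for closed curves to prove that fully ramified coverings have the Birman--Hilden property \cite[Lemma 4.4]{W}; see also \cite{MW}. We prove the version for arcs in full. Other orderings of arcs are lifted to cyclic branched coverings in \cite[Section 7]{IK3}.
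\item[(ii)] Separating two homogeneous invariants by a power and a boundary twist is the device by which Feller, Hubbard and Turner \cite[Section 2]{FHT} characterize the FDTC, extending a theorem of Malyutin \cite{M} for braids.
\item[(iii)] The lift of a power of a boundary twist already appears in the periodic case of \cite{IK}. Feller and Hubbard \cite{FH} point to it as a key observation for double coverings of the disk.
\end{itemize}
Our contribution is the observation that these together prove Theorem~\ref{thm:main}. We use no result of \cite{IK}. The two standard properties of the FDTC that we need concern a single surface, and we recall in Section~\ref{sec:FDTC} why they hold.

As an application, Corollary~\ref{cor:OT} recovers the overtwistedness of branched coverings along non-right-veering braids without any use of the FDTC.

\section{Preliminaries}

In this section $\Sigma$ is a compact connected oriented surface with nonempty boundary, from which finitely many interior points (possibly none) have been removed. Throughout the paper, diffeomorphisms fix the boundary pointwise, and $T_C$ is the right-handed Dehn twist supported in a collar of the boundary component $C$.

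\subsection{Arcs and bigons}\label{sec:arcs}

Arcs are oriented and properly embedded, with both endpoints on $\partial\Sigma$, and isotopies of arcs fix the endpoints. An arc is \emph{essential} if it does not cut off an unpunctured disk. Transversality of two arcs is required at common endpoints as well. A \emph{bigon in $\Sigma$} between transverse arcs is an embedded closed disk in $\Sigma$ bounded by two \emph{sides}, one a subarc of each arc. Its corners may be endpoints of the arcs.

Let $\alpha$ and $\beta$ have the same endpoints. We use the bigon criterion in its usual form (see \cite[Section 1.2]{FM} and \cite[Section 2]{HKM}): the arcs are non-isotopic if and only if $\beta$ can be isotoped to be transverse to $\alpha$ and to form no bigon with it. The side of $\alpha$ on which $\beta$ then leaves the initial point depends only on the isotopy classes. According to this side, we say that $\beta$ is \emph{strictly to the left} or \emph{strictly to the right} of $\alpha$ in $\Sigma$.

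\begin{definition}[\cite{HKM}]
A diffeomorphism $g$ of $\Sigma$ is \emph{right-veering at $C$} if there is no arc $\alpha$ starting on $C$ such that $g(\alpha)$ is strictly to the left of $\alpha$.
\end{definition}

\subsection{Two properties of the FDTC}\label{sec:FDTC}

Assume that $\chi(\Sigma)<0$. A diffeomorphism $g$ can be isotoped, relative to $\partial\Sigma$, to be in Nielsen--Thurston normal form outside a collar of $\partial\Sigma$. The FDTC $c_\Sigma(g,C)$ is the amount by which it then twists the collar of $C$ \cite[Section 3]{HKM}. Directly from this definition, for $m,n\in\Z$ and a boundary component $C'$,
\begin{equation}\label{eq:linear}
c_\Sigma(g^mT_{C'}^{\,n},C)=
\begin{cases}
m\,c_\Sigma(g,C)+n & \text{if } C'=C,\\
m\,c_\Sigma(g,C) & \text{if } C'\neq C.
\end{cases}
\end{equation}
The second property is the meaning of the sign.

\begin{lemma}[{\cite[Section 3]{HKM}, \cite[Section 3]{FHT}}]\label{lem:sign}
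If $c_\Sigma(g,C)>0$, then $g$ is right-veering at $C$. If $c_\Sigma(g,C)<0$, then it is not.
\end{lemma}

The treatment in \cite{FHT} explicitly allows punctures. For completeness we recall the short argument of \cite{HKM}.

\begin{proof}
Give $\Sigma$ a complete hyperbolic metric of finite area with geodesic boundary, and compactify its universal cover to a closed disk. Removing the closure of one lift $\widehat C$ of $C$ from the boundary circle leaves an open interval $\ell$. Essential arcs starting at a point of $C$ are ordered from left to right by the endpoints in $\ell$ of their lifts from a point of $\widehat C$. Let $\tau$ be the generator of the deck transformations preserving $\widehat C$ that moves all points of $\ell$ to the right. The lift of $g$ fixing $\widehat C$ pointwise induces an increasing homeomorphism $h$ of $\ell$ that commutes with $\tau$.

Put $c=c_\Sigma(g,C)$. By the definition of $c$, there are $z\in\ell$ and $k\geq1$ with $kc\in\Z$ and $h^k(z)=\tau^{kc}(z)$. Here $z$ is the end of a lifted prong if the Nielsen--Thurston piece containing $C$ is pseudo-Anosov, and an ideal point of the lifted piece if it is periodic. The intervals $[\tau^j(z),\tau^{j+1}(z))$ partition $\ell$, and $h^k$ shifts them by $kc$ places. So $h^k$, and hence $h$, moves every point strictly to the right if $c>0$, and strictly to the left if $c<0$. The lemma follows, since essential arcs starting on $C$ exist and $g$ fixes inessential arcs up to isotopy.
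\end{proof}

\section{Branched coverings and arcs}\label{sec:cover}

In Section~\ref{sec:def} we recall the setting of \cite{IK}. In Section~\ref{sec:lift} we prove Proposition~\ref{prop:veering}.

\subsection{Open book branched coverings}\label{sec:def}

Let $\pi:(\wS,\wP)\to(S,P)$ be an orientation-preserving branched covering of compact connected oriented surfaces with nonempty boundary. Here $P\subset\Int S$ is the finite, possibly empty, branch set and $\wP=\pi^{-1}(P)$. The covering need not be regular. It is \emph{fully ramified} if its local degree is at least two at every point of $\wP$. A \emph{lift} of a diffeomorphism $g$ of $(S,P)$ is a diffeomorphism $\wg$ of $(\wS,\wP)$, fixing $\partial\wS$ pointwise, such that $\pi\circ\wg=g\circ\pi$.

A closed braid $\cL$ in $(S,\phi)$ that meets a page in $P$ is described by a diffeomorphism $\varphi_L$ of $(S,P)$, its \emph{distinguished monodromy}, which represents $\phi$ when $P$ is forgotten. A \emph{branched covering of $(S,\phi)$ along $\cL$} is given by a map $\pi$ as above and a lift $\wvphi$ of $\varphi_L$. The monodromy $\wphi$ is the class of $\wvphi$ in $\MCG(\wS)$, and $\wvphi$ is the distinguished monodromy of the lifted braid $\widetilde{\cL}$. By definition, then,
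\begin{equation}\label{eq:three}
\begin{gathered}
c(\phi,\cL,C)=c_{S\setminus P}(\varphi_L,C),\\
c(\wphi,\wC)=c_{\wS}(\wvphi,\wC),\qquad
c(\wphi,\widetilde{\cL},\wC)=c_{\wS\setminus\wP}(\wvphi,\wC).
\end{gathered}
\end{equation}

\subsection{Lifting arcs}\label{sec:lift}

The preimage of an arc $\alpha\subset S\setminus P$ is a disjoint union of arcs, the \emph{lifts} of $\alpha$, and $\pi$ is injective on each of them.

\begin{lemma}[cf.\ \cite{W}]\label{lem:bigon}
Let $\pi$ be fully ramified. If transverse arcs $\alpha,\beta\subset S\setminus P$ form no bigon in $S\setminus P$, then no lift of $\alpha$ forms a bigon in $\wS$ with a lift of $\beta$.
\end{lemma}

\begin{proof}
Suppose otherwise. Among the finitely many bigons formed by all such pairs of lifts, choose one, $B$, that is minimal under inclusion. Call its sides $a\subset\pi^{-1}(\alpha)$ and $b\subset\pi^{-1}(\beta)$.

A lift of $\alpha$ can neither end in $\Int B$ nor cross $a$. If it met $\Int B$, it would therefore enter and leave through $b$ and cut off a smaller bigon. The same holds with $\alpha$ and $\beta$ exchanged. Hence $\Int B$ is a component of $\wS\setminus\pi^{-1}(\alpha\cup\beta)$, and $\pi$ restricts to a branched covering
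\[
\Int B\longrightarrow R
\]
onto a component $R$ of $S\setminus(\alpha\cup\beta)$.

We claim that this covering has degree one. Since $\pi^{-1}(\beta)$ misses $\Int B$, by transversality it meets $a$ only at the corners. As $\pi$ is injective on $a$ and on $b$, it follows that $\pi$ is injective on $\partial B$. So a point $x\in\partial B$ is the only point of $B$ over $\pi(x)$. Since $B$ is compact and $\pi$ is injective near $x$, the points of $R$ close to $\pi(x)$ also have just one preimage in $B$. This proves the claim.

Thus $\pi$ embeds $B$. A fully ramified covering is not injective near any point of $\wP$, so $B$ misses $\wP=\pi^{-1}(P)$. Then $\pi(B)$ is a bigon in $S\setminus P$ between $\alpha$ and $\beta$, a contradiction.
\end{proof}

\Veering

\begin{proof}
By assumption there is an arc $\alpha$ starting at some $x\in C$ such that $g(\alpha)$ is isotopic in $S\setminus P$ to an arc $\beta$ which is transverse to $\alpha$, forms no bigon with it in $S\setminus P$, and leaves $x$ on its left. Choose $\widetilde x\in\wC$ over $x$, and let $\widetilde\alpha$ and $\widetilde\beta$ be the lifts starting at $\widetilde x$.

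Since $\wg$ fixes $\widetilde x$, the lift of $g(\alpha)$ starting there is $\wg(\widetilde\alpha)$. Lifting the isotopy, we see that $\wg(\widetilde\alpha)$ is isotopic to $\widetilde\beta$ in $\wS\setminus\wP$, hence in $\Sigma$. By Lemma~\ref{lem:bigon}, the transverse arcs $\widetilde\alpha$ and $\widetilde\beta$ form no bigon in $\wS$, hence none in $\Sigma$. Finally, $\widetilde\beta$ leaves $\widetilde x$ on the left of $\widetilde\alpha$ because $\pi$ preserves orientation. So $\wg(\widetilde\alpha)$ is strictly to the left of $\widetilde\alpha$ in $\Sigma$.
\end{proof}

\section{The covering formula for the FDTC}

\Maintheorem

\begin{proof}
Let $\Sigma$ be either $\wS$ or $\wS\setminus\wP$. Since
\[
\deg(\pi)\,\chi(S\setminus P)=\chi(\wS\setminus\wP)\leq\chi(\wS)<0,
\]
Section~\ref{sec:FDTC} applies to both $S\setminus P$ and $\Sigma$. Put
\[
d=d(\pi,\wC),\qquad u=c_{S\setminus P}(\varphi_L,C),\qquad v=d\cdot c_\Sigma(\wvphi,\wC).
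\]
By \eqref{eq:three}, it suffices to show that $u=v$.

Let $N>0$ be a common multiple of the degrees $d(\pi,C')$ of the components $C'$ of $\pi^{-1}(C)$. On a collar $\R/\Z\times[0,1]$ of $C$, the map $T=T_C^N$ is $(\theta,t)\mapsto(\theta+Nt,t)$. The same formula on the collars $\R/d(\pi,C')\Z\times[0,1]$ above it shows that
\[
\widetilde T=\prod_{C'\subset\pi^{-1}(C)}T_{C'}^{\,N/d(\pi,C')}
\]
is a lift of $T$. So for all $m,n\in\Z$ the map $\wg=\wvphi^{\,m}\,\widetilde T^{\,n}$ is a lift of $g=\varphi_L^m\,T^n$, and \eqref{eq:linear} gives
\[
c_{S\setminus P}(g,C)=mu+nN,\qquad d\cdot c_\Sigma(\wg,\wC)=mv+nN.
\]

Suppose that $u\neq v$. Choose $m\in\Z$ with $mv-mu>N$, and then $n\in\Z$ with
\[
mu+nN<0<mv+nN.
\]
By Lemma~\ref{lem:sign}, $g$ is not right-veering at $C$, whereas $\wg$ is right-veering at $\wC$ in $\Sigma$. This contradicts Proposition~\ref{prop:veering}.
\end{proof}

\begin{remark}
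Full ramification is used only in the last paragraph of the proof of Lemma~\ref{lem:bigon}, and $\chi(\wS)<0$ only in order to apply Section~\ref{sec:FDTC}. On an annulus the two boundary twists are isotopic, so the second line of \eqref{eq:linear} fails. This accounts for the extra factor $2$ found in \cite[Remark 4.5]{IK}.
\end{remark}

\section{An application}

A closed braid is called right-veering at $C$ if its distinguished monodromy is. The following is part of \cite[Theorem 6.4]{IK}, where it is derived from the covering formula together with a right-veering criterion for reducible maps. Proposition~\ref{prop:veering} makes no assumption on $\chi(\wS)$ and yields it directly.

\begin{corollary}\label{cor:OT}
Let $(\wS,\wphi)$ be a fully ramified branched covering of $(S,\phi)$ along a closed braid that fails to be right-veering at some boundary component. Then the contact structure supported by $(\wS,\wphi)$ is overtwisted.
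\end{corollary}

\begin{proof}
By Proposition~\ref{prop:veering} with $\Sigma=\wS$, the monodromy $\wphi$ is not right-veering. By \cite[Theorem 1.1]{HKM}, every open book supporting a tight contact structure has right-veering monodromy.
\end{proof}

\end{document}
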